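\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\RR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[A short proof of the twelfth moment bound]{A short proof of the twelfth moment bound for Dirichlet $L$-functions with smooth moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nunes's bound for the twelfth moment of Dirichlet $L$-functions to a smooth squarefree modulus. One shift of Burgess type replaces both Poisson summation and the completion of incomplete sums, and the fourth moment is not needed.
\end{abstract}

\maketitle

\section{Introduction}

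Weyl's estimate $\zeta(1/2+it)\ll_\epsilon t^{1/6+\epsilon}$ has a well-known strengthening on average. Heath-Brown \cite{HB12} showed that
\begin{equation}\label{HB}
\int_T^{2T}|\zeta(1/2+it)|^{12}\,dt\ll_\epsilon T^{2+\epsilon},
\end{equation}
which also limits how often $\zeta$ can be large. The exponent $2$ was lowered only recently, in a preprint of de Faveri and Pandey \cite{DFP}.

In the conductor aspect, the bound $L(1/2,\chi)\ll_\epsilon q^{1/6+\epsilon}$ is due to Heath-Brown \cite{HBhybrid} for moduli with a divisor near $q^{1/3}$, and to Petrow and Young \cite{PY} in general. The analogue of \eqref{HB} was proved by Nunes \cite{Nunes} for smooth squarefree moduli, and by Mili\'cevi\'c and White \cite{MW} for powers of a fixed odd prime. In the latter case a preprint of Miao and Zhang \cite{MZ} obtains a small power saving. All three of these moment estimates use Poisson summation to turn a short second moment into a sum of complete exponential sums. In \cite{Nunes} and \cite{MW}, incomplete correlations of those sums are then bounded by completion.

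We prove the main theorem of \cite{Nunes} without either transformation. For $y\geq1$, an integer is called \emph{$y$-smooth} if none of its prime factors exceeds $y$.

\begin{thm}\label{main}
Let $q$ be squarefree and $y$-smooth. For every $\epsilon>0$,
$$
\sum_{\chi\bmod q}|L(1/2,\chi)|^{12}\ll_\epsilon y^7q^{2+\epsilon}.
$$
In particular, if $\delta>0$ and $q$ is squarefree and $q^\delta$-smooth, the sum is $\ll_\delta q^{2+8\delta}$.
\end{thm}

We deduce this from a count of large character sums. By a \emph{weight} we mean a function $w:\Rr\to[-1,1]$ that vanishes outside $(0,1)$ and satisfies $|w(u)-w(v)|\leq|u-v|$. Given a weight, put
\begin{equation}\label{S}
S(\chi)=S(\chi;N,w):=\frac1{\sqrt N}\sum_n\chi(n)\,w(n/N).
\end{equation}

\begin{thm}\label{large}
Let $q$ be squarefree and $y$-smooth, let $0<\epsilon\leq1/2$ and $1\leq N\leq q^{1/2+\epsilon}$, and let $w$ be a weight. For $V>0$, the set $\RR(V)$ of primitive characters modulo $q$ with $|S(\chi)|>V$ satisfies
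$$
\#\RR(V)\ll_\epsilon y^7q^{2+24\epsilon}V^{-12}.
$$
\end{thm}

\subsection{Remarks}

\begin{enumerate}[(i)]
\item Apart from the divisor bound, we quote two results: the approximate functional equation and Weil's bound for character sums in one variable. Weil's bound is applied to the same two sums as in \cite{Nunes}.

\item We keep the plan of \cite{HB12} and \cite{Nunes}. A short second moment is averaged by the duality method of Hal\'asz and Montgomery \cite{Mont}, and the family is subdivided in the manner of Huxley \cite{Hux}. Proposition \ref{average} below is a version of the first part of \cite[Proposition 3.2]{Nunes}; the new element is its proof. The link between short second moments and van der Corput differencing is explained by Young \cite{Young}.

\item Shifting by a product and collecting terms according to a ratio is the device familiar from Burgess's bound \cite{Bur}. It has its roots in work of Vinogradov and Karatsuba, and we use it in the form given by Friedlander and Iwaniec \cite{FI}. In our setting it is an average over a unipotent group, an idea that also appears in Venkatesh's work on periods \cite{Ven}.

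\item Using Deligne's theory, \cite[Theorem 1.2]{Nunes} also gives sharper counts of the central values exceeding $q^{3/20}$. These play no part in the twelfth moment bound, and we do not reprove them.
\end{enumerate}

\subsection{Overview of the proof and comparison with the original}

In this sketch we ignore weights, common factors and powers $q^\epsilon$, and we take $N=q^{1/2}$. Write $q=q_1Q$. If $\psi$ is a character modulo $Q$, the off-diagonal part of the second moment of $S(\chi_1\psi)$ over $\chi_1\bmod q_1$ is governed by
$$
F(\psi)=\sum_{h\leq N/q_1}\ \sum_{n\leq N}\psi(n+hq_1)\overline\psi(n).
$$
The summand is a function $f_\psi$ of the ratio $x=n/h$ modulo $Q$. There are $Q$ pairs $(n,h)$, and in mean square each ratio occurs $O(1)$ times. For $t\leq q_1$, the substitution $n\mapsto n-th$ roughly preserves the range of summation and sends $x$ to $x-t$. By the Cauchy--Schwarz inequality, any linear combination of the $F(\psi)$ therefore satisfies
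$$
\Big|\sum_\psi\alpha_\psi F(\psi)\Big|^2\ll\frac{Q}{q_1^2}\sum_{x\bmod Q}\Big|\sum_{t\leq q_1}\sum_\psi\alpha_\psi f_\psi(x-t)\Big|^2.
$$
The sum over $x$ is already complete, so orthogonality and Weil's bound apply.

Several steps of \cite{Nunes} disappear as a result. There is no dual sum to truncate and no zero frequency to estimate (Proposition 3.1 there). We need not reduce a two-parameter exponential sum to one parameter by means of Ramanujan sums (Lemma 2.1). No incomplete correlation arises, so completion (Lemma 2.4), the corrected products $K^\circ_{\chi,\chi'}$ and the distance between characters are not needed. Finally, one argument covers every non-trivial $V$, with no appeal to the fourth moment for $V\leq q^{1/8}$.

\section{Preliminary results}

From now on $\epsilon\in(0,1/2]$ is fixed, and implied constants depend on $\epsilon$ alone. We write $e(u)=e^{2\pi iu}$, and we let $\omega(r)$ and $\tau(r)$ be the numbers of prime factors and of divisors of $r$.

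\subsection{Correlations on the projective line}\label{line}

Let $r$ be squarefree and let $a$ be coprime to $r$. Put
$$
\Pp(r):=\prod_{p\mid r}\big(\Ff_p\cup\{\infty\}\big),
$$
a single point if $r=1$. The integers act on $\Pp(r)$ by translation in each coordinate, with $\infty$ fixed. If $(n,h,r)=1$, let $[n/h]\in\Pp(r)$ be the point whose coordinate at $p$ is $nh^{-1}$ when $p\nmid h$, and $\infty$ when $p\mid h$.

A primitive character modulo $r$ is a product $\psi=\prod_{p\mid r}\psi_p$ of non-trivial characters. Define $f_\psi(x):=\prod_{p\mid r}f_{\psi_p}(x_p)$ on $\Pp(r)$, where
$$
f_{\psi_p}(u):=\psi_p(u+a)\overline{\psi_p}(u)\quad(u\in\Ff_p),\qquad f_{\psi_p}(\infty):=1.
$$
Checking one prime at a time, we see that
\begin{equation}\label{ratio}
\psi(n+ah)\overline\psi(n)=
\begin{cases}
f_\psi([n/h])&\text{if }(n,h,r)=1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The complete sums we need are the correlations
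$$
C_{\psi,\psi'}(t):=\sum_{x\in\Pp(r)}f_\psi(x+t)\overline{f_{\psi'}(x)}.
$$
The following facts are deduced from Weil's bound in Section \ref{weil}.

\begin{prop}\label{complete}
Let $\psi,\psi'$ be primitive characters modulo $r$.
\begin{enumerate}[\rm(a)]
\item $C_{\psi,\psi'}(0)$ equals $\varphi(r)$ if $\psi=\psi'$, and $0$ otherwise.
\item $|C_{\psi,\psi'}(t)|\leq5^{\omega(r)}r^{1/2}(t,r)^{1/2}$ for every integer $t$.
\item There are numbers $0\leq\lambda(k)\leq5^{\omega(r)}$ such that, for every integer $t$,
$$
C_{\psi,\psi}(t)=\sum_{k\bmod r}\lambda(k)e(kt/r).
$$
\end{enumerate}
\end{prop}

They show that the translates of the $f_\psi$ are almost orthogonal.

\begin{lem}\label{translates}
Let $Q=q_2q_3$ be squarefree and coprime to $a$. Let $\chi_3$ be a primitive character modulo $q_3$, and let $\XX$ be a set of $X$ primitive characters modulo $q_2$. Given coefficients $|\alpha_{\chi_2}|\leq1$ and an integer $T\geq1$, put
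\begin{equation}\label{GA}
G:=\sum_{\chi_2\in\XX}\alpha_{\chi_2}f_{\chi_2\chi_3},\qquad A_T(x):=\sum_{t=1}^TG(x-t).
\end{equation}
Then
$$
\sum_{x\in\Pp(Q)}|A_T(x)|^2\ll Q^\epsilon\big(TQX+T^2q_2^{1/2}X^2\big).
$$
\end{lem}

\begin{proof}
On $\Pp(Q)=\Pp(q_2)\times\Pp(q_3)$ we have $G(x_2,x_3)=g(x_2)f_{\chi_3}(x_3)$, where $g=\sum\alpha_{\chi_2}f_{\chi_2}$. Open the square and sum over $x_3$. This produces the factor $C_{\chi_3,\chi_3}(t'-t)$, so Proposition \ref{complete}(c) gives
$$
\sum_x|A_T(x)|^2=\sum_{k\bmod q_3}\lambda(k)\sum_{x_2}\Big|\sum_{t=1}^Tg(x_2-t)e(-kt/q_3)\Big|^2.
$$
Replacing $\lambda(k)$ by $5^{\omega(q_3)}$ and summing over $k$ and $x_2$, we get
$$
\sum_x|A_T(x)|^2\leq5^{\omega(q_3)}q_3\sum_{\substack{1\leq t,t'\leq T\\ t\equiv t'\bmod q_3}}\ \sum_{\chi_2,\chi_2'\in\XX}|C_{\chi_2,\chi_2'}(t'-t)|.
$$
By (a), the terms with $t=t'$ contribute at most $Tq_2X$ to the sum on the right. In the other terms $|t'-t|=\ell q_3$ with $1\leq\ell\leq T/q_3$. By (b), they contribute at most
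$$
2TX^2\,5^{\omega(q_2)}q_2^{1/2}\sum_{1\leq\ell\leq T/q_3}(\ell,q_2)\leq2\cdot5^{\omega(q_2)}\tau(q_2)\,\frac{T^2q_2^{1/2}X^2}{q_3}.
$$
The lemma follows because $5^{\omega(Q)}\tau(Q)\ll Q^\epsilon$.
\end{proof}

\subsection{The approximate functional equation}

\begin{lem}\label{afe}
Let $\chi$ be a primitive character modulo $q>1$. There are weights $w_N$, depending only on $N$, $q$ and $\chi(-1)$, such that
$$
L(1/2,\chi)\ll1+\sum_{\substack{N=2,4,8,\dots\\ N\leq q^{1/2+\epsilon}}}|S(\chi;N,w_N)|.
$$
\end{lem}

\begin{proof}
Let $\kappa=1/4$ if $\chi$ is even and $\kappa=3/4$ if $\chi$ is odd. The approximate functional equation \cite[Theorem 5.3]{IK} states that $L(1/2,\chi)=B+\eta\overline B$, where $|\eta|=1$ and
$$
B=\sum_{n\geq1}\frac{\chi(n)}{\sqrt n}\,\Phi\Big(\frac n{\sqrt q}\Big),\qquad\Phi(v)=\frac1{\Gamma(\kappa)}\int_{\pi v^2}^\infty e^{-u}u^{\kappa-1}\,du.
$$
Both $\Phi(v)$ and $v\Phi'(v)$ are $O(e^{-v^2})$ for $v>0$. Fix a smooth real function $\rho$ supported in $[1/4,1]$ with $\sum_{j\geq1}\rho(n/2^j)=1$ for $n\geq1$, and insert this partition into $B$. The piece with $2^j=N$ is the sum \eqref{S} formed with $u^{-1/2}\rho(u)\Phi(uN/\sqrt q)$. This function becomes a weight on division by an absolute constant. The pieces with $N>q^{1/2+\epsilon}$ contribute $O(1)$ in total.
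\end{proof}

\section{A short second moment on average}

Let $q=q_1Q$ be squarefree, let $1\leq N\leq q^{1/2+\epsilon}$, and let $w$ be a weight. For a primitive character $\psi$ modulo $Q$, put
$$
M(\psi):=\sum_{\chi_1\bmod q_1}|S(\chi_1\psi)|^2.
$$

\begin{prop}\label{average}
Let $Q=q_2q_3$, let $\chi_3$ be a primitive character modulo $q_3$, and let $\XX$ be a set of $X$ primitive characters modulo $q_2$. Then
$$
\sum_{\chi_2\in\XX}M(\chi_2\chi_3)\leq q_1X+E\Big(q_1^{1/2}q_2^{1/4}X+(q/q_1)^{1/2}X^{1/2}\Big),
$$
where $E=c_\epsilon q^{2\epsilon}$ and $c_\epsilon\geq1$ depends only on $\epsilon$.
\end{prop}

\begin{proof}
By orthogonality of the characters modulo $q_1$, and then by positivity to include the classes not coprime to $q_1$, we have
\begin{equation}\label{MF}
M(\psi)\leq\frac{q_1}N\sum_{b\bmod q_1}\Big|\sum_{n\equiv b\bmod q_1}\psi(n)w(n/N)\Big|^2\leq q_1+\frac{2q_1}N|F(\psi)|.
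\end{equation}
Here, with $H:=N/q_1$ and $W_h(n):=w(n/N)\,w((n+hq_1)/N)$,
$$
F(\psi):=\sum_{1\leq h\leq H}\sum_nW_h(n)\,\psi(n+hq_1)\overline\psi(n).
$$
We use Section \ref{line} with $r=Q$ and $a=q_1$. Choose $\alpha_{\chi_2}$ of modulus $1$ so that $\alpha_{\chi_2}F(\chi_2\chi_3)\geq0$, and define $G$ and $A_T$ by \eqref{GA}. Then \eqref{ratio} gives
$$
\Sigma:=\sum_{\chi_2\in\XX}|F(\chi_2\chi_3)|=\sum_{1\leq h\leq H}\ \sum_{\substack{n\\(n,h,Q)=1}}W_h(n)\,G([n/h]).
$$

Now substitute $n-th$ for $n$, and average over $1\leq t\leq q_1$. The condition $(n,h,Q)=1$ is unchanged. Since $W_h$ vanishes outside $(0,N)$ and $0<th\leq N$, we obtain the identity
$$
\Sigma=\frac1{q_1}\sum_{1\leq h\leq H}\ \sum_{\substack{1\leq n\leq2N\\(n,h,Q)=1}}\ \sum_{t=1}^{q_1}W_h(n-th)\,G([n/h]-t).
$$
The factor $W_h(n-th)$ is bounded by $1$, and it changes by at most $2h/N\leq2/q_1$ when $t$ increases by $1$. By partial summation, the innermost sum is at most
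$$
|A_{q_1}([n/h])|+\frac2{q_1}\sum_{1\leq T<q_1}|A_T([n/h])|
$$
in absolute value. Let $\nu(x)$ be the number of pairs $(n,h)$ in the outer sums with $[n/h]=x$. Then
\begin{equation}\label{shifted}
\Sigma\leq\frac3{q_1}\max_{1\leq T\leq q_1}\sum_{x\in\Pp(Q)}\nu(x)\,|A_T(x)|.
\end{equation}

If $[n/h]=[n'/h']$, then $n'h\equiv nh'\bmod Q$. There are at most $2NH$ choices of $(n,h')$. For each of them, the positive integer $n'h\leq2NH$ has at most $1+2NH/Q=1+2N^2/q\leq3q^{2\epsilon}$ possible values, and each value has $O(q^\epsilon)$ factorizations. Hence
$$
\sum_x\nu(x)^2\ll q^{3\epsilon}N^2/q_1.
$$
Applying the Cauchy--Schwarz inequality and Lemma \ref{translates} to \eqref{shifted}, we find that
$$
\Sigma\ll q^{2\epsilon}Nq_1^{-3/2}\big(q^{1/2}X^{1/2}+q_1q_2^{1/4}X\big).
$$
Together with \eqref{MF}, this proves the proposition.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{large}}

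\begin{proof}[Proof of Theorem \ref{large}]
If $V^2<8yE^2$, the trivial bound $\#\RR(V)\leq q$ is enough. So suppose that $V^2\geq8yE^2$ and that $\RR(V)$ is not empty. Since $|S(\chi)|^2\leq N\leq q$, we have $V^2<q$.

Let $q_1$ be the largest divisor of $q$ not exceeding $V^2/2$. As $q_1\neq q$ and $q$ is $y$-smooth, we have $q_1>V^2/(2y)\geq4E^2$. Put
$$
Z:=\frac{q_1^2}{(2E)^4}\geq1,\qquad D:=\frac q{q_1Z}=\frac{(2E)^4q}{q_1^3}.
$$
Let $q_2$ be the largest divisor of $q/q_1$ not exceeding $Z$, and write $q=q_1q_2q_3$. By smoothness again, either $q_3=1$ or $q_2>Z/y$. Thus $q_3\leq\max(1,yD)$.

Fix a primitive character $\chi_3$ modulo $q_3$. Let $R$ be the number of characters in $\RR(V)$ whose component modulo $q_3$ is $\chi_3$, and let $\XX$ be the set of their components modulo $q_2$. Then $X\leq R$, and Proposition \ref{average} gives
$$
2q_1R\leq V^2R\leq q_1R+Eq_1^{1/2}q_2^{1/4}R+E(q/q_1)^{1/2}R^{1/2}.
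$$
Since $q_2\leq Z$, the middle term on the right is at most $q_1R/2$. Therefore
$$
R\leq4E^2q/q_1^3\leq D.
$$
For some $\chi_3$ we have $R\geq1$. Hence $D\geq1$, and so $q_3\leq yD$. Summing over $\chi_3$, we conclude that
$$
\#\RR(V)\leq yD^2=y(2E)^8q^2q_1^{-6}\ll y^7q^{2+16\epsilon}V^{-12},
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let a star denote summation over primitive characters. For $S$ as in Theorem \ref{large},
$$
\sideset{}{^*}\sum_{\chi\bmod q}|S(\chi)|^{12}\leq q+12\int_1^{\sqrt q}V^{11}\,\#\RR(V)\,dV\ll y^7q^{2+25\epsilon}.
$$
Applying Lemma \ref{afe} and H\"older's inequality to each parity separately, we obtain
\begin{equation}\label{primitive}
\sideset{}{^*}\sum_{\chi\bmod q}|L(1/2,\chi)|^{12}\ll y^7q^{2+26\epsilon}.
\end{equation}
This also holds trivially for $q=1$. Each character $\chi$ modulo $q$ is induced by a unique primitive character $\chi^*$ to a modulus $d\mid q$. The two $L$-functions differ by Euler factors at primes dividing $q$, so $|L(1/2,\chi)|\leq2^{\omega(q)}|L(1/2,\chi^*)|$. Every such $d$ is squarefree and $y$-smooth. Summing \eqref{primitive} over these moduli bounds the full moment by $O(y^7q^{2+27\epsilon})$. Since $\epsilon$ may be taken arbitrarily small, the theorem follows.
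\end{proof}

\section{Bounds for the complete sums}\label{weil}

We use Weil's bound in the following form (see \cite{Weil} and \cite[Chapter II]{Sch}). Let $\xi_1,\dots,\xi_m$ be non-trivial Dirichlet characters modulo a prime $p$, and let $b_1,\dots,b_m,k\in\Ff_p$. If some $b_i$ differs from all the others, then
\begin{equation}\label{Weil}
\Big|\sum_{x\in\Ff_p}\xi_1(x+b_1)\cdots\xi_m(x+b_m)\,e(kx/p)\Big|\leq m\sqrt p.
\end{equation}

\begin{proof}[Proof of Proposition \ref{complete}]
We have $C_{\psi,\psi'}(t)=\prod_{p\mid r}C_{\psi_p,\psi_p'}(t)$, and each fraction $k/r$ is uniquely of the form $\sum_{p\mid r}k_p/p$ modulo $1$. It therefore suffices to treat the case where $r=p$ is prime. This prime is odd, because $\psi$ is non-trivial.

(a) The map $x\mapsto(x+a)/x$, with $\infty\mapsto1$, is a bijection from $\Pp(p)\setminus\{0,-a\}$ to $\Ff_p^\times$. The claim is thus the orthogonality of characters.

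(b) If $p\mid t$, use (a). Otherwise write
$$
C_{\psi,\psi'}(t)=1+\sum_{x\in\Ff_p}\psi(x+t+a)\,\overline\psi(x+t)\,\overline{\psi'}(x+a)\,\psi'(x).
$$
Among the four elements $t+a$, $t$, $a$, $0$ of $\Ff_p$, the second differs from the others if $t\neq a$, and the first does if $t=a$. By \eqref{Weil}, $|C_{\psi,\psi'}(t)|\leq1+4\sqrt p\leq5\sqrt p$.

(c) Put $\widehat f(k):=\sum_{x\in\Ff_p}\psi(x+a)\overline\psi(x)e(-kx/p)$. Separating the point $\infty$ and using Parseval's identity, we get
$$
C_{\psi,\psi}(t)=1+\frac1p\sum_{k\bmod p}|\widehat f(k)|^2e(kt/p).
$$
By \eqref{Weil}, $|\widehat f(k)|^2\leq4p$. Absorbing the constant $1$ into the term $k=0$ gives the required expansion with $0\leq\lambda(k)\leq5$.
\end{proof}

\end{document}
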